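\documentclass[a4paper,12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}
\def\R{\mathbb R}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Conv}{Conv}
\newcommand{\YP}[2]{Y^{\circ}_{#1,#2;>0}}

\begin{document}

\title[Peterson variety and Toda equations]{Totally nonnegative Peterson variety\\ and convexity for the Toda equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Peterson variety, total positivity, Toda lattice, strongly dominant weight polytope}

\subjclass[2020]{14M15, 20G20, 15B48, 17B80}

\begin{abstract}
We give a short proof of the theorem of Abe, Gui, and Zeng that the totally nonnegative Peterson variety of any Lie type is homeomorphic, cell by cell, to the strongly dominant weight polytope and to a cube. The coordinates on the cube are explicit ratios of generalized minors. They separate points because the squared distance between two solutions of the Toda equations is a convex function of time. The proof uses neither the Lam--Rietsch parametrization nor toric geometry.
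\end{abstract}

\maketitle

\section{Introduction}

Let $G/B$ be the flag variety of a complex semisimple group, with simple roots indexed by $I$. The Peterson variety $Y\subseteq G/B$ is a projective variety of dimension $|I|$ attached to a regular nilpotent element $e$. Peterson \cite{Pe} found that its strata encode the quantum cohomology rings of the partial flag varieties of the Langlands dual group. It also compactifies the nilpotent level set of the Toda lattice, and the Toda flow becomes translation by $\exp(te)$; see \cite{FH,Ko96}.

Lusztig \cite{Lu} defined the totally nonnegative part $(G/B)_{\ge0}$ of the flag variety. Its intersections with the open Richardson varieties form a regular CW-complex, by a theorem of Galashin--Karp--Lam \cite{GKL}. The same intersections divide $Y_{\ge0}\coloneqq Y\cap(G/B)_{\ge0}$ into strata $\YP{K}{J}$, indexed by $K\subseteq J\subseteq I$.

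In type A, Rietsch \cite{Ri03,Ri06} proved that these strata are cells and that $Y_{\ge0}$ is contractible. She conjectured that the cells fit together as the faces of a cube \cite[Conjecture~10.3]{Ri06}. This was proved by Abe--Zeng \cite{AZ} in type A and by Abe--Gui--Zeng \cite{AGZ} in all types. The proof in \cite{AGZ} maps $Y$ to a toric orbifold, applies the moment map to reach the strongly dominant weight polytope $P^\lambda$, and concludes by the theorem of Burrull--Gui--Hu \cite{BGH} that $P^\lambda$ is a combinatorial cube. The hard step is the bijectivity of the first map on nonnegative parts. It is deduced, one Levi subgroup at a time, from the Lam--Rietsch parametrization of the totally nonnegative centralizer of $e$ \cite[Theorem~7.3]{LR}. That result rests in turn on Peterson's isomorphisms, the positivity of Gromov--Witten invariants, and the geometric Satake correspondence.

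Here we map $Y_{\ge0}$ directly to the cube. Let $\Delta_{\varpi_i}$ be the highest weight matrix coefficient of the $i$-th fundamental representation, and put
\begin{equation}\label{eq Theta}
 \Theta(gB)\coloneqq\left(\frac{\Delta_{\varpi_i}(g)}{\Delta_{\varpi_i}(\exp(e)g)}\right)_{i\in I}.
\end{equation}
The $i$-th coordinate is $\tau_i(0)/\tau_i(1)$, where $\tau_i(t)=\Delta_{\varpi_i}(\exp(te)g)$. For a point of $Y_{\ge0}$ these polynomials, scaled to be monic, are positive and nondecreasing for $t>0$. Hence $\Theta$ takes values in $[0,1]^I$. The vector $u=(\log\tau_i)_{i\in I}$ solves the Toda equations. If two points have the same image under $\Theta$, then the function $\phi=|u-\tilde u|^2$ is convex, satisfies $\phi(0)\le\phi(1)$, and tends to $0$ at infinity. This forces $u=\tilde u$, so $\Theta$ is injective (Theorem~\ref{thm key}). Invariance of domain then gives surjectivity. Together with some linear algebra for $P^\lambda$ (Proposition~\ref{prop polytope}), this proves \cite[Theorem~1.1]{AGZ} in the following explicit form.

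\begin{theorem}\label{thm main}
In every Lie type, $\Theta\colon Y_{\ge0}\to[0,1]^I$ is a homeomorphism. For $K\subseteq J\subseteq I$ it carries $\YP{K}{J}$ onto the open face
\[
 C^\circ_{K,J}\coloneqq\{z\in[0,1]^I\mid z_i=0\Leftrightarrow i\in K,\quad z_i=1\Leftrightarrow i\notin J\}.
\]
In particular, the strata make $Y_{\ge0}$ a regular CW-complex. Moreover, for every regular dominant weight $\lambda$ there is a homeomorphism $Y_{\ge0}\to P^\lambda$ carrying the strata onto the relative interiors of the faces.
\end{theorem}

Some remarks on the ingredients are in order. Beyond the basic structure theory of $G$, we quote three properties of the totally positive part of $G/B$ (Theorem~\ref{thm Lusztig}), Kostant's description of the centralizer of $e$, the inequalities defining a weight polytope, and invariance of domain. No result of \cite{AGZ,AZ,BGH,LR} is used.

Several of the ideas come from earlier work. The functions $\tau_i$ and their equations are classical \cite{Ko79,FH}, as are their orders of vanishing on Bruhat cells \cite{FH,CK}; we derive the little that we need. We follow \cite{AZ,AGZ} in detecting strata by the functions $\Delta_{\varpi_i}$ and $q_i$. Rietsch \cite{Ri06} used a unipotent flow to contract $Y_{\ge0}$ in type A, and she used a different convexity, that of the superpotential, to parametrize its cells. Comparing two solutions through the convexity of a distance is a standard method for Nahm's equations and their relatives \cite{Do}, \cite[Sect.~5]{HM}. What we add is the map \eqref{eq Theta}, and the observation that this method proves its injectivity on all strata at once.

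Section~\ref{sec notation} sets up notation. Section~\ref{sec Peterson} introduces the strata of $Y$ and derives the Toda equations, and Section~\ref{sec TNN} specializes them to $Y_{\ge0}$. Section~\ref{sec polytope} identifies $P^\lambda$ with the cube. In Section~\ref{sec map} we reduce Theorem~\ref{thm main} to the injectivity of $\Theta$, which is proved in Section~\ref{sec key}. The Appendix contains proofs of two known lemmas on Bruhat cells.

\section{Notation}\label{sec notation}

Since the flag variety is unchanged by isogeny, we take $G$ simply connected. Fix opposite Borel subgroups $B,B^-$ with unipotent radicals $U,U^-$, and let $T=B\cap B^-$. Lie algebras are written in the corresponding German letters. The simple roots, simple coroots, and fundamental weights are $\alpha_i$, $\alpha_i^\vee$, $\varpi_i$ $(i\in I)$, and $n=|I|$. Characters of $T$ are also regarded as characters of $B$. Fix Chevalley generators $e_i\in\mathfrak g_{\alpha_i}$ and $f_i\in\mathfrak g_{-\alpha_i}$ with $[e_i,f_i]=\alpha_i^\vee$. They determine a split real form of $G$.

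Let $W$ be the Weyl group, and let $\dot w\in G(\R)$ represent $w\in W$. For $J\subseteq I$, let $\Phi_J$ be the root subsystem with simple roots $\alpha_j$ $(j\in J)$, and let $w_J$ be the longest element of its Weyl group. We write $w_0=w_I$. Choose a $W$-invariant inner product on $\mathfrak t_\R=\bigoplus_i\R\alpha_i^\vee$. It is related to the canonical pairing by
\begin{equation}\label{eq inner}
 2(\alpha_i^\vee,\xi)=|\alpha_i^\vee|^2\langle\alpha_i,\xi\rangle\qquad(\xi\in\mathfrak t_\R).
\end{equation}

Put $e\coloneqq\sum_{i}e_i$. By Kostant \cite[Sect.~5]{Ko59}, the centralizer of $e$ in $\mathfrak g$ has dimension $n$ and lies in $\mathfrak u$. Exponentiating, we see that the centralizers of $e$ in $U$ and $U^-$ satisfy
\begin{equation}\label{eq Kostant}
 U^e(\R)\cong\R^n\qquad\text{and}\qquad (U^-)^e=\{1\}.
\end{equation}

\section{Peterson variety and its tau functions}\label{sec Peterson}

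\subsection{Richardson strata}

The subspace $H\coloneqq\mathfrak b\oplus\bigoplus_{i}\mathfrak g_{-\alpha_i}$ is $B$-stable, and the \textbf{Peterson variety} is
\[
 Y\coloneqq\{gB\in G/B\mid\Ad_{g^{-1}}e\in H\}.
\]
For $gB\in Y$, define $q_i(g)\in\C$ by
\[
 \Ad_{g^{-1}}e\equiv-\sum_{i\in I}q_i(g)f_i\pmod{\mathfrak b}.
\]
Let $v_i$ be a highest weight vector in the irreducible representation of highest weight $\varpi_i$. For $g\in G$, let $\Delta_{\varpi_i}(g)$ be the coefficient of $v_i$ in the weight decomposition of $gv_i$. For $b\in B$ we have
\begin{equation}\label{eq equivariance}
 \Delta_{\varpi_i}(gb)=\varpi_i(b)\Delta_{\varpi_i}(g),\qquad q_i(gb)=\alpha_i(b)q_i(g).
\end{equation}

Write $X_w^\circ=B\dot wB/B$ and $\Omega_w^\circ=B^-\dot wB/B$. The \emph{Richardson strata} of $Y$ are the sets
\[
 Y^\circ_{K,J}\coloneqq Y\cap\Omega^\circ_{w_K}\cap X^\circ_{w_J}\qquad(K\subseteq J\subseteq I).
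\]
The next two lemmas are known, and both are proved in the Appendix.

\begin{lemma}\label{lem strata}
The Richardson strata partition $Y$. If $gB\in Y^\circ_{K,J}$, then
\[
 K=\{i\mid\Delta_{\varpi_i}(g)=0\}\qquad\text{and}\qquad J=\{i\mid q_i(g)\ne0\}.
\]
\end{lemma}

\begin{lemma}\label{lem generic}
For each $g\in G$, we have $\exp(te)g\in U^-B$ for all but finitely many $t\in\C$.
\end{lemma}

\subsection{The Toda equations}

The \emph{tau functions} of $g\in G$ are
\[
 \tau_i(t)\coloneqq\Delta_{\varpi_i}(\exp(te)g)\qquad(i\in I).
\]
They are polynomials because $e$ is nilpotent, and they are nonzero by Lemma~\ref{lem generic}.

\begin{proposition}\label{prop Toda}
If $gB\in Y$, then
\begin{equation}\label{eq Toda}
 -\left(\frac{\tau_i'}{\tau_i}\right)'=q_i(g)\prod_{j\in I}\tau_j^{-\langle\alpha_i,\alpha_j^\vee\rangle}\qquad(i\in I).
\end{equation}
Moreover, the polynomials $(\tau_i)_{i\in I}$ determine the point $gB\in Y$.
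\end{proposition}

\begin{proof}
For $t$ outside a finite set, write $\exp(te)g=y(t)b(t)$ with $y\in U^-$ and $b\in B$. Then $\varpi_i(b)=\tau_i$. Since $\exp(te)$ centralizes $e$, we have $yB\in Y$ and $q_i(yb)=q_i(g)$. By \eqref{eq equivariance}, the right hand side of \eqref{eq Toda} is therefore $q_i(y)$.

Put $L\coloneqq\Ad_{y^{-1}}e$. It lies in $(e+\mathfrak b^-)\cap H$, so
\[
 L=e+A+N,\qquad A\in\mathfrak t,\quad N=-\sum_iq_i(y)f_i.
\]
Differentiating $\exp(te)g=yb$ gives $L=y^{-1}y'+b'b^{-1}$. Comparing components in $\mathfrak u^-$ and in $\mathfrak t$, we get $N=y^{-1}y'$ and $A=\sum_i(\tau_i'/\tau_i)\alpha_i^\vee$. Hence $L'=[L,y^{-1}y']=[L,N]$. The $\mathfrak t$-component of this equation reads
\[
 A'=[e,N]=-\sum_iq_i(y)\alpha_i^\vee,
\]
which is \eqref{eq Toda}.

These formulas express $A$ and $N$, and hence $L$, through the $\tau_i$. Since $(U^-)^e=\{1\}$, the element $L$ determines $y$, and so it determines $gB=\exp(-te)yB$.
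\end{proof}

\section{Tau functions of totally nonnegative points}\label{sec TNN}

\subsection{Totally nonnegative parts of $G/B$ and $Y$}

Fix a reduced word $(i_1,\dots,i_\ell)$ for $w_0$. Following \cite{Lu}, put
\[
 U^-_{>0}\coloneqq\{\exp(a_1f_{i_1})\cdots\exp(a_\ell f_{i_\ell})\mid a_1,\dots,a_\ell>0\},
\]
and define $U_{>0}$ in the same way with $e_i$ in place of $f_i$. Let $(G/B)_{>0}\coloneqq U^-_{>0}B/B$, and let $(G/B)_{\ge0}$ be its closure in the analytic topology.

\begin{theorem}[Lusztig \cite{Lu}]\label{thm Lusztig}
The following hold.
\begin{itemize}
\item[(1)] $U_{>0}$ is closed under multiplication and contains $\exp(te)$ for $t>0$ \textup{(Sect.~2 and Proposition~5.9)}.
\item[(2)] $(G/B)_{>0}=U_{>0}\dot w_0B/B$ \textup{(Theorem~8.7)}.
\item[(3)] $(G/B)_{>0}$ is a connected component of the manifold of real points of $\Omega_1^\circ\cap X_{w_0}^\circ$ \textup{(Proposition~8.14)}.
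\end{itemize}
\end{theorem}

The space $Y_{\ge0}=Y\cap(G/B)_{\ge0}$ is compact, and it is partitioned by the strata $\YP{K}{J}\coloneqq Y^\circ_{K,J}\cap Y_{\ge0}$. We need to know the topology of only one of them.

\begin{lemma}\label{lem top}
The stratum $\YP{\emptyset}{I}$ is homeomorphic to a nonempty open subset of $\R^n$.
\end{lemma}

\begin{proof}
For $x\in U$, the difference $\Ad_{x^{-1}}e-e$ involves only roots of height at least $2$, whereas $\Ad_{\dot w_0}H=\mathfrak b^-\oplus\bigoplus_i\mathfrak g_{\alpha_i}$. Thus $x\dot w_0B\in Y$ if and only if $x\in U^e$. By \eqref{eq Kostant}, the real points of $Y\cap X^\circ_{w_0}$ form a copy of $\R^n$. A connected component of a manifold is closed and open, so Theorem~\ref{thm Lusztig}~(3) shows that $\YP{\emptyset}{I}$ equals $Y\cap(G/B)_{>0}$ and is open in this copy of $\R^n$. It contains $\exp(e)\dot w_0B$ by (1) and (2).
\end{proof}

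\subsection{Monotonicity of $\tau_i$}

\begin{lemma}\label{lem monotone}
If $gB\in(G/B)_{\ge0}$, then each $|\tau_i|$ is nondecreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
The conclusion is a closed condition on $g$, invariant under right multiplication by $B$. So we may assume that $gB\in(G/B)_{>0}$. Let $t\ge0$. By Theorem~\ref{thm Lusztig}~(1) and (2), the point $\exp(te)gB$ is again in $(G/B)_{>0}$. Thus $\exp(te)g=yb$ with $b\in B$ and $y=\exp(a_1f_{i_1})\cdots\exp(a_\ell f_{i_\ell})$, where all $a_k>0$. Then $\tau_i(t)=\varpi_i(b)\neq0$, and $\tau_i'(t)/\tau_i(t)$ is the coefficient of $v_i$ in $eyv_i$. Only the terms of $yv_i$ linear in the $a_k$ contribute to it, and $ef_jv_i=\delta_{ij}v_i$. Hence
\[
 \frac{\tau_i'(t)}{\tau_i(t)}=\sum_{k\,:\,i_k=i}a_k\ge0. \qedhere
\]
\end{proof}

Let $p\in Y_{\ge0}$. As a real point of $G/B$, it has a representative $g\in G(\R)$. By \eqref{eq equivariance}, we can multiply $g$ on the right by an element of $T(\R)$ so that \emph{all the $\tau_i$ are monic}. From now on we always do so, and we write $q_i=q_i(g)$. The $\tau_i$ and $q_i$ then depend only on $p$.

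By Lemma~\ref{lem monotone}, a zero of $\tau_i$ at some $t>0$ would make $\tau_i$ vanish on $[0,t]$, which is impossible. Therefore
\begin{equation}\label{eq positive}
 \text{$\tau_i$ is positive on $(0,\infty)$ and nondecreasing on $[0,\infty)$.}
\end{equation}
For $t>0$ we may thus set
\[
 u(t)\coloneqq\sum_{i\in I}(\log\tau_i(t))\,\alpha_i^\vee\in\mathfrak t_\R,
 \qquad
 Q_i(t)\coloneqq q_i\exp(-\langle\alpha_i,u(t)\rangle).
\]
The function $Q_i$ is the right hand side of \eqref{eq Toda}, so the Toda equations become
\begin{equation}\label{eq Toda u}
 u''=-\sum_{i\in I}Q_i\,\alpha_i^\vee.
\end{equation}

\subsection{Behavior of $\tau_i$ at $0$ and $\infty$}

Let $m_i$ be the order of vanishing of $\tau_i$ at $0$, and let $d_i$ be its degree. By \eqref{eq Toda}, we have $Q_i(t)=\sum_r(t-r)^{-2}$, where $r$ runs over the complex roots of $\tau_i$ with multiplicity. Hence
\begin{equation}\label{eq limits}
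 \lim_{t\to0}t^2Q_i(t)=m_i,\qquad\lim_{t\to\infty}t^2Q_i(t)=d_i.
\end{equation}

\begin{proposition}\label{prop ends}
For $p\in\YP{K}{J}$ and $i\in I$, the following hold.
\begin{itemize}
\item[(1)] $m_i>0$ if and only if $i\in K$, and $d_i>0$ if and only if $i\in J$.
\item[(2)] $q_i=d_i$, and the numbers $m_i$ and $d_i$ depend only on $K$, $J$, and $i$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $m_i>0$ exactly when $\Delta_{\varpi_i}(g)=0$. We have $d_i=0$ exactly when $Q_i$ vanishes identically, that is, when $q_i=0$. So (1) follows from Lemma~\ref{lem strata}, and $q_i=d_i=0$ for $i\notin J$.

Let $i\in J$. Since the $\tau_j$ are monic, $Q_i(t)$ is asymptotic to $q_it^{-\sum_j\langle\alpha_i,\alpha_j^\vee\rangle d_j}$ as $t\to\infty$. By \eqref{eq limits} it is also asymptotic to $d_it^{-2}$. Comparing coefficients gives $q_i=d_i$. Comparing exponents, and doing the same at $t=0$ for $i\in K$, gives
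\[
 \sum_{j\in J}\langle\alpha_i,\alpha_j^\vee\rangle d_j=2\quad(i\in J),
 \qquad
 \sum_{j\in K}\langle\alpha_i,\alpha_j^\vee\rangle m_j=2\quad(i\in K).
\]
The Cartan matrices of $\Phi_J$ and $\Phi_K$ are invertible, so these equations and (1) determine all the $d_j$ and $m_j$.
\end{proof}

\section{Strongly dominant weight polytope}\label{sec polytope}

Let $\lambda\in\mathfrak t_\R^*$ satisfy $\langle\lambda,\alpha_i^\vee\rangle>0$ for all $i$. The \emph{strongly dominant weight polytope} $P^\lambda$ is the set of dominant elements of $\Conv(W\lambda)$. Its combinatorial type was found in \cite{BGH}. We give a direct homeomorphism to the cube.

A dominant $\mu$ lies in $\Conv(W\lambda)$ if and only if $\lambda-\mu$ is a nonnegative combination of simple roots \cite[Proposition~8.44]{Hall}. Writing $\mu=\sum_ia_i\varpi_i$ and $\lambda-\mu=\sum_ic_i\alpha_i$, we thus identify $P^\lambda$ with the set of solutions of
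\begin{equation}\label{eq polytope}
 \sum_{i\in I}(a_i\varpi_i+c_i\alpha_i)=\lambda,\qquad a_i,c_i\ge0.
\end{equation}
Pairing with $\alpha_i^\vee$ gives $a_i+2c_i\ge\langle\lambda,\alpha_i^\vee\rangle>0$. So we have a continuous map
\[
 \kappa\colon P^\lambda\to[0,1]^I\quad;\quad\mu\mapsto\left(\frac{a_i}{a_i+c_i}\right)_{i\in I}.
\]

\begin{proposition}\label{prop polytope}
The map $\kappa$ is a homeomorphism, and the sets $\kappa^{-1}(C^\circ_{K,J})$ for $K\subseteq J\subseteq I$ are the relative interiors of the nonempty faces of $P^\lambda$.
\end{proposition}

\begin{proof}
Fix $z\in[0,1]^I$ and put $\beta_i\coloneqq z_i\varpi_i+(1-z_i)\alpha_i$. Through $a_i=r_iz_i$ and $c_i=r_i(1-z_i)$, the fiber $\kappa^{-1}(z)$ is in bijection with the set of solutions $r\in\R^I_{\ge0}$ of $\sum_ir_i\beta_i=\lambda$.

We claim that if $r\in\R^I$ and $\sum_ir_i\beta_i$ is dominant, then $r\in\R_{\ge0}^I$. Suppose that $S=\{i\mid r_i<0\}$ is nonempty, and let $\xi$ be the sum of the positive coroots of $\Phi_S$. For $i\in S$ we have $\langle\varpi_i,\xi\rangle>0$ and $\langle\alpha_i,\xi\rangle=2$, so $\langle\beta_i,\xi\rangle>0$. For $i\notin S$ we have $\langle\varpi_i,\xi\rangle=0$ and $\langle\alpha_i,\xi\rangle\le0$, so $\langle\beta_i,\xi\rangle\le0$. Hence $\langle\sum_ir_i\beta_i,\xi\rangle<0$, contradicting dominance.

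Applied to a linear relation among the $\beta_i$ and to its negative, the claim shows that the $\beta_i$ form a basis. Applied to $\lambda$, it then shows that $\kappa^{-1}(z)$ is a single point. Since $P^\lambda$ is compact, $\kappa$ is a homeomorphism.

Two points of $P^\lambda$ lie in the relative interior of the same face exactly when the same inequalities in \eqref{eq polytope} are equalities at both. Since $a_i=0$ means $z_i=0$ and $c_i=0$ means $z_i=1$, the last assertion follows.
\end{proof}

\section{The map $\Theta\colon Y_{\ge0}\to[0,1]^I$}\label{sec map}

\subsection{Construction of $\Theta$}

\begin{proposition}\label{prop Theta}
Formula \eqref{eq Theta} defines a continuous map $\Theta\colon Y_{\ge0}\to[0,1]^I$, and $\Theta^{-1}(C^\circ_{K,J})=\YP{K}{J}$ for all $K\subseteq J\subseteq I$.
\end{proposition}

\begin{proof}
By \eqref{eq equivariance}, the ratio $\Theta_i(gB)=\tau_i(0)/\tau_i(1)$ does not depend on the representative $g$. By \eqref{eq positive}, it is defined and continuous on $Y_{\ge0}$ and lies in $[0,1]$. It equals $0$ exactly when $m_i>0$, and it equals $1$ exactly when $\tau_i$ is constant. Thus $\Theta(\YP{K}{J})\subseteq C^\circ_{K,J}$ by Proposition~\ref{prop ends}~(1). The strata cover $Y_{\ge0}$ and the open faces are disjoint, so the assertion follows.
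\end{proof}

\subsection{Reduction to injectivity}

The main theorem rests on the following statement, which we prove in the next section.

\begin{theorem}\label{thm key}
The map $\Theta\colon Y_{\ge0}\to[0,1]^I$ is injective.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm main}]
By Proposition~\ref{prop Theta}, we have
\[
 \Theta(\YP{\emptyset}{I})=\Theta(Y_{\ge0})\cap(0,1)^I.
\]
Invariance of domain says that a continuous injection from an open subset of $\R^n$ to $\R^n$ has open image \cite[Theorem~2B.3]{Hat}. So the left hand side is nonempty and open, by Lemma~\ref{lem top} and Theorem~\ref{thm key}. The right hand side is closed in $(0,1)^I$ because $Y_{\ge0}$ is compact. By connectedness, both sides equal $(0,1)^I$. The compact set $\Theta(Y_{\ge0})$ is therefore the whole cube.

Thus $\Theta$ is a continuous bijection of compact Hausdorff spaces, and hence a homeomorphism. It maps $\YP{K}{J}$ onto $C^\circ_{K,J}$ by Proposition~\ref{prop Theta}. The open faces of a cube form a regular CW-complex, so the same holds for the strata of $Y_{\ge0}$. Finally, Proposition~\ref{prop polytope} shows that $\kappa^{-1}\circ\Theta\colon Y_{\ge0}\to P^\lambda$ is a homeomorphism carrying the strata onto the relative interiors of the faces.
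\end{proof}

\section{Proof of Theorem~\ref{thm key}}\label{sec key}

Suppose that $\Theta(p)=\Theta(\tilde p)$, and mark the data attached to $\tilde p$ with a tilde. By Proposition~\ref{prop Theta}, the two points lie in the same stratum $\YP{K}{J}$. By Proposition~\ref{prop ends}, they have the same $m_i$, the same $d_i$, and the same $q_i\ge0$. For $t>0$ put
\[
 \eta\coloneqq u-\tilde u=\sum_{i\in I}\Bigl(\log\frac{\tau_i}{\tilde\tau_i}\Bigr)\alpha_i^\vee,
 \qquad
 x_i\coloneqq\langle\alpha_i,\eta\rangle,
 \qquad
 \phi\coloneqq|\eta|^2.
\]
Then $Q_i=\tilde Q_i\exp(-x_i)$. Since $\tau_i$ and $\tilde\tau_i$ vanish to the same order at $0$, the functions $\eta$, $x_i$, and $\phi$ extend continuously to $[0,\infty)$.

\medskip
\noindent\textbf{Step 1: $\phi$ is convex.}
By \eqref{eq Toda u}, we have $\eta''=\sum_i\tilde Q_i(1-\exp(-x_i))\alpha_i^\vee$. Using \eqref{eq inner}, we obtain for $t>0$
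\[
 \phi''=2|\eta'|^2+\sum_{i\in I}|\alpha_i^\vee|^2\,\tilde Q_i\,x_i\bigl(1-\exp(-x_i)\bigr)\ge0,
\]
because $\tilde Q_i\ge0$ and $x(1-\exp(-x))\ge0$ for every real $x$.

\medskip
\noindent\textbf{Step 2: $\phi(0)\le\phi(1)$.}
Let $\mathfrak t_K$ be the real span of the $\alpha_i^\vee$ with $i\in K$. For $i\in K$, both $t^2Q_i$ and $t^2\tilde Q_i$ tend to $m_i>0$ as $t\to0$, by \eqref{eq limits}. Their ratio is $\exp(-x_i)$, so $x_i(0)=0$. By \eqref{eq inner}, this means that $\eta(0)\perp\mathfrak t_K$.

For $i\notin K$, the coefficient of $\alpha_i^\vee$ in $\eta(1)-\eta(0)$ is $\log\Theta_i(\tilde p)-\log\Theta_i(p)=0$. Hence $\eta(1)-\eta(0)\in\mathfrak t_K$, and so
\[
 \phi(1)=\phi(0)+|\eta(1)-\eta(0)|^2\ge\phi(0).
\]

\medskip
\noindent\textbf{Step 3: $\phi(t)\to0$ as $t\to\infty$.}
This holds because $\tau_i$ and $\tilde\tau_i$ are monic of the same degree.

\medskip
By Steps 1 and 2, the nonnegative function $\phi$ is nondecreasing on $[1,\infty)$. By Step 3 it vanishes there. Hence $\tau_i=\tilde\tau_i$ as polynomials for all $i$, and Proposition~\ref{prop Toda} gives $p=\tilde p$. \qed

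\begin{remark}
Although Theorem~\ref{thm main} does not need it, the same argument applies to the toric map of \cite[Theorem~6.6]{AGZ}. Its target $X(\Sigma)$ is the quotient of $(\C^2\setminus\{0\})^I$ by $T$, acting with weights $(\varpi_i,\alpha_i)$ on the $i$-th factor. On $Y_{\ge0}$ the map is $\Psi(p)=[(\tau_i(0),q_i)_{i\in I}]$, so it lands in the nonnegative part $X(\Sigma)_{\ge0}$.

Suppose that $\Psi(p)=\Psi(\tilde p)$. Then $p$ and $\tilde p$ lie in one stratum $\YP{K}{J}$, and their coordinates differ by some $s\in T$ with $\alpha_i(s)=1$ for $i\in J$ and $\varpi_i(s)=1$ for $i\notin J$. These weights form a basis by the proof of Proposition~\ref{prop polytope}. So $s$ has finite order, and $\tau_i(0)=\tilde\tau_i(0)$ for all $i$. Hence $\eta(0)\in\mathfrak t_K$, and the first half of Step 2 gives $\phi(0)=0$. Steps 1 and 3 now yield $p=\tilde p$. The points with positive coordinates form a dense copy of $\R^n_{>0}$ in $X(\Sigma)_{\ge0}$, with preimage $\YP{\emptyset}{I}$. So $\Psi\colon Y_{\ge0}\to X(\Sigma)_{\ge0}$ is a homeomorphism by the argument of Section~\ref{sec map}.
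\end{remark}

\section{Appendix}

Both proofs use the following observation:
\begin{equation}\label{eq simple}
 \text{for $b\in B\cup B^-$, each $\mathfrak g_{\alpha_i}$-component of $\Ad_{b^{-1}}e$ is nonzero.}
\end{equation}
Indeed, $T$ rescales these components, $U$ adds only terms of height at least $2$, and $U^-$ adds only terms in $\mathfrak b^-$.

\subsection{Proof of Lemma~\ref{lem strata}}

The first assertion is due to Peterson \cite{Pe}. Suppose that $b\dot wB\in Y$ with $b\in B\cup B^-$. Then $\Ad_{b^{-1}}e$ lies in the $T$-stable subspace $\Ad_{\dot w}H$. By \eqref{eq simple}, each $w^{-1}\alpha_i$ is either positive or the negative of a simple root. Let $\{-\alpha_j\mid j\in J\}$ be the set of the negative ones. Since the roots $w^{-1}\alpha_i$ are linearly independent, the positive ones lie outside $\Phi_J$. Hence $w_Jw^{-1}\alpha_i$ is positive for every $i$, and $w=w_J$. Finally, $\Omega^\circ_{w_K}$ meets $X^\circ_{w_J}$ only if $w_K\le w_J$, that is, only if $K\subseteq J$. This proves that the strata partition $Y$.

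Now let $gB\in Y^\circ_{K,J}$. By \eqref{eq equivariance}, we are free to choose the representative $g$. Taking $g\in B^-\dot w_K$, we see that $\Delta_{\varpi_i}(g)\ne0$ exactly when $w_K\varpi_i=\varpi_i$, that is, when $i\notin K$. Taking $g=b\dot w_J$ with $b\in B$, we see that $q_i(g)\neq0$ exactly when $\Ad_{b^{-1}}e\in\mathfrak u$ has a nonzero component for the root $-w_J\alpha_i$. This root is simple if $i\in J$ and negative if $i\notin J$. So \eqref{eq simple} completes the proof. \qed

\subsection{Proof of Lemma~\ref{lem generic}}

The map $t\mapsto\exp(te)gB$ is algebraic, so the preimages of the cells $\Omega_w^\circ$ partition $\C$ into finitely many Zariski locally closed sets. One of them, say the one for $w$, has finite complement. The curve is then tangent to $\Omega_w^\circ$ at some point $b\dot wB$ with $b\in B^-$. This means that $e\in\mathfrak b^-+\Ad_{b\dot w}\mathfrak b$, or equivalently
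\[
 \Ad_{b^{-1}}e\in\mathfrak b^-+\Ad_{\dot w}\mathfrak b.
\]
By \eqref{eq simple}, the root $w^{-1}\alpha_i$ is positive for every $i$. Hence $w=1$, and $\Omega_1^\circ=U^-B/B$. \qed

\end{document}
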